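\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of scattering for the 2D cubic resonant system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Yang and Zhao that the cubic resonant Schr\"odinger system on $\R^2\times\Z^2$ is globally well-posed and scatters in $L^2_xh^1$. An algebraic identity writes the nonlinearity as a potential that is self-adjoint on $h^1$. The interaction Morawetz inequality then controls its own frequency truncation errors, and a continuity argument for one sequence of numbers shows that mass cannot escape to high frequencies. Concentration compactness and $U^p$, $V^p$ spaces are not needed, and Strichartz estimates enter only through the local theory.
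\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
We consider the system
\begin{equation}\label{eq}
 (i\partial_t+\Delta)u=F(u),\qquad
 F(u)_j=\sum_{(j_1,j_2,j_3,j)\in\mathcal R}u_{j_1}\bar u_{j_2}u_{j_3},
\end{equation}
for $u=\{u_j\}_{j\in\Z^2}$ with $u_j:\R_t\times\R^2_x\to\mathbb C$, where
\[
 \mathcal R=\{(j_1,j_2,j_3,j_4)\in(\Z^2)^4:\ j_1+j_3=j_2+j_4,\ |j_1|^2+|j_3|^2=|j_2|^2+|j_4|^2\}.
\]
The space $h^s$ has norm $(\sum_j\jp j^{2s}|a_j|^2)^{1/2}$, and $h^0=l^2$. A \emph{solution} on an interval $I$ is a function in $C(I;L^2_xh^1)$ that lies in $L^4_{t,x}h^1$ on compact subintervals and satisfies Duhamel's formula. Our aim is a new proof of the following result, Theorem 1.1 of \cite{YZ}.

\begin{theorem}\label{main}
The system \eqref{eq} is globally well-posed in $L^2_xh^1(\R^2\times\Z^2)$. Every solution on $\R$ belongs to $L^4_{t,x}h^1(\R\times\R^2\times\Z^2)$, and there are $u^\pm\in L^2_xh^1$ such that
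\[
 \lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u^\pm\|_{L^2_xh^1}=0 .
\]
\end{theorem}

\begin{remark}
Data with one nonzero component give Dodson's theorem \cite{D} on the defocusing cubic NLS in $L^2(\R^2)$. We do not assume that theorem. Besides the $L^4$ Strichartz estimate, we use only the inequalities of Sobolev, Hardy and Bernstein.
\end{remark}

\subsection{Background and motivations}
The system \eqref{eq} governs the large scale profiles of the defocusing cubic NLS on $\R^2\times\mathbb T^2$. Zhao \cite{Z} proved scattering for that equation conditionally on scattering for \eqref{eq}, following the treatment of $\R\times\mathbb T^2$ by Hani and Pausader \cite{HP}. The system indexed by $\Z$ was treated by K.~Yang and L.~Zhao \cite{YLZ}.

The system indexed by $\Z^2$ has an extra difficulty. The energy and the good sign in the Morawetz identity belong to the $l^2$ level. But $F$ is unbounded on $l^2$, because the $L^4$ Strichartz estimate on $\mathbb T^2$ has a logarithmic loss; see \cite{HK}.

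\subsection{Comparison with earlier proofs}
The proof in \cite{YZ} follows \cite{D,YLZ}. It uses a profile decomposition, almost periodic solutions, $U^p$ and $V^p$ spaces, three bilinear estimates, a long time Strichartz estimate with a moving frequency center, and a rigidity argument with two cases.

The closest work to ours is Wang's recent direct proof \cite{W} of Dodson's theorem, which also covers Hamiltonian systems with finitely many components. It avoids concentration compactness by combining a modified energy with the bilinear virial identity and the pseudoconformal symmetry, and we share these three ingredients. Its bootstrap involves the energy, a bilinear norm and the $L^4_{t,x}$ norm of the high frequencies. Recovering the last one takes Duhamel estimates, the Christ--Kiselev lemma, a partition of the time interval and a choice of two frequency radii. Our bootstrap contains no $L^4_{t,x}$ norm, so these steps disappear. It also applies to the infinite system \eqref{eq}.

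Several other ideas are borrowed. The interaction Morawetz method is from \cite{CKSTT2}. Proposition \ref{mor} is a vector-valued form of the estimates of Planchon and Vega \cite{PV}; see also \cite{CGT}. Almost conservation of a truncated energy is from \cite{CKSTT}. Ifrim and Tataru \cite{IT} run small data bootstraps on frequency localized mass and momentum identities and the resulting bilinear $L^2$ bounds, and our Section \ref{s:long} is in that spirit. Counting resonances on circles appears in \cite{HP,Z,YZ}. That global existence implies scattering for mass-critical equations is well known \cite{BC,T2}.

\subsection{Overview of the strategy}
The local theory is standard.

\begin{proposition}\label{local}
There is $\eta_0>0$ such that, if $t_0\in I$, $\varphi\in L^2_xh^1$ and $\|e^{i(t-t_0)\Delta}\varphi\|_{L^4_{t,x}h^1(I)}\le\eta_0$, then \eqref{eq} has a solution on $I$ with $u(t_0)=\varphi$. Solutions are unique and depend continuously on the data on compact subintervals of their lifespan. A solution in $L^4_{t,x}h^1([t_0,\infty))$ scatters forward in time.
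\end{proposition}

Theorem \ref{main} follows quickly from this and the next a priori estimate.

\begin{theorem}\label{tight}
Let $u$ be a solution on $[0,T_*)$, where $T_*\le\infty$. Then $u$ is bounded in $L^2_xh^1$, and
\[
 \lim_{N\to\infty}\ \sup_{0\le t<T_*}\|(1-P_{\le N})u(t)\|_{L^2_xh^1}=0 .
\]
\end{theorem}

The proof has three parts.

\smallskip
1. \emph{A self-adjoint potential.} We write $F(u)=Vu$, where $V$ is self-adjoint on $h^1$ and is controlled by the weaker $h^{3/4}$ norm of $u$. Smallness at the $l^2$ level then makes $V$ small, by interpolation.

\smallskip
2. \emph{Truncation errors.} The main error made by truncating in frequency is a commutator, so it carries one derivative of $V$. We split this derivative equally between two products of the form $f\otimes\bar g$. Half a derivative of such a product in $L^2_{t,x}$ is exactly what the Morawetz inequality controls.

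\smallskip
3. \emph{The bootstrap.} To each dyadic piece $P_Nu$ we attach a number $\alpha_N$, which measures its initial mass and the sources in its mass and momentum identities. If $\alpha_1$ is bounded and the other $\alpha_N$ are small, then $\alpha_N$ decays rapidly. A truncation of $u$ is then almost an exact solution, so its energy and its Morawetz norm stay small. This improves the bounds on all the $\alpha_N$.

\subsection{Organization of the rest of this paper}
Section \ref{s:pre} fixes notation. Section \ref{s:res} treats the resonances and the local theory. Section \ref{s:prep} contains the Morawetz and commutator estimates. Section \ref{s:long} applies them to a solution, and Section \ref{s:end} proves the two theorems.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}
We write $(a,b)_s=\sum_j\jp j^{2s}a_j\bar b_j$ and $|a|_s$ for the inner product and norm of $h^s$. The matrix with entries $a_j\bar b_{j'}$ is $a\otimes\bar b$. The Hilbert norm of $h^s\otimes h^s$ is also written $|\cdot|_s$, so that $|a\otimes\bar b|_s=|a|_s|b|_s$. Unless stated otherwise, an omitted subscript is $1$, and Lebesgue norms of sequence-valued functions are taken with $|\cdot|_1$. We write $\|\cdot\|_r$ for the $L^r_x$ norm.

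The letters $N,M,K,\Lambda$ denote numbers in $\{1,2,4,\dots\}$. Let $\phi$ be smooth, radial and nonincreasing, with $\phi=1$ for $|\xi|\le1$ and $\phi=0$ for $|\xi|\ge2$. Put $P_{\le N}=\phi(D/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We abbreviate $u_N=P_Nu$ and $u_{\le N}=P_{\le N}u$. ``Frequency'' always refers to the variable $x$.

Let $f^y(x)=f(x+y)$ and $\delta_yf=f^y-f$. We use Plancherel's theorem in the forms
\begin{equation}\label{gag}
 \int_{\R^2}\|\delta_yf\|_2^2\frac{dy}{|y|^3}=C\|f\|_{\dot H^{1/2}}^2,\qquad
 \|\delta_yf\|_2\lesssim|y|^{1/2}\|f\|_{\dot H^{1/2}},
\end{equation}
and the Sobolev and Hardy inequalities on $\R^2$,
\begin{equation}\label{hardy}
 \|f\|_4+\sup_{x'}\big\||x-x'|^{-1/2}f\big\|_2\lesssim\|f\|_{\dot H^{1/2}} .
\end{equation}
These hold for Hilbert space valued $f$, by expansion in an orthonormal basis and Minkowski's inequality.

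\subsection{Function spaces}
Spacetime norms are taken over $I\times\R^2$, where $I=[0,T]$. We call a function \emph{smooth} if it lies in $C(I;H^n_x)$ for every $n$. For smooth $h^1$-valued $f,g$, set
\[
 B_s(f,g)=\big\||\nabla|^{1/2}(f\otimes\bar g)\big\|_{L^2_{t,x}(h^s\otimes h^s)},\qquad
 B(f,g)=\sup_yB_1(f,g^y).
\]
The quantity $B$ is symmetric and is subadditive in each argument. By the inequalities of H\"older and Minkowski,
\begin{equation}\label{Bprop}
 B_{3/4}\le B_0^{1/4}B_1^{3/4}\le B_1,\qquad B(f,\kappa*g)\le\|\kappa\|_1B(f,g).
\end{equation}
For a scalar function $e\in L^1_{t,x}$, set
\[
 \|e\|_\#=\int_I\sup_{x'}\Big|\int\frac{x-x'}{|x-x'|}\,e(t,x)\,dx\Big|\,dt .
\]
For $\R^2$-valued $e$ we add the norms of the components. This norm is translation invariant, and
\begin{equation}\label{sharp}
 \int_I\Big|\int e\,dx\Big|\,dt\le\|e\|_\#\le\|e\|_{L^1_{t,x}},\qquad
 \|\kappa*e\|_\#\le\|\kappa\|_1\|e\|_\# .
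\end{equation}
The first inequality follows by letting $x'\to\infty$.

\section{Estimates for the cubic resonances}\label{s:res}

Let $F(a,b,c)_j=\sum_{(j_1,j_2,j_3,j)\in\mathcal R}a_{j_1}\bar b_{j_2}c_{j_3}$. This is symmetric in $a$ and $c$.

\begin{lemma}\label{alg}
For $k\in\{0,1\}$ there are operators $V_k(a,b)$ on $h^k$, linear in $a$ and conjugate-linear in $b$, with
\begin{equation}\label{Vk}
 \|V_k(a,b)\|_{h^k\to h^k}\lesssim|a|_{3/4}|b|_{3/4},\qquad V_k(a,b)^*=V_k(b,a)\ \text{ on }h^k,
\end{equation}
such that, for $a,b,c\in h^1$,
\begin{equation}\label{FV}
 F(a,b,c)=V_0(a,b)c=\tfrac12\big(V_1(a,b)c+V_1(c,b)a\big).
\end{equation}
In particular $F(a)=V_k(a,a)a$ for both values of $k$, and $|F(a,b,c)|\lesssim|a||b||c|$. Moreover, $G(a):=(F(a),a)_0\ge0$.
\end{lemma}

\begin{proof}
A quadruple lies in $\mathcal R$ exactly when $j_1+j_3=j_2+j_4$ and $j_1\cdot j_3=j_2\cdot j_4$. Define
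\[
 (V_k(a,b)c,d)_k=\sum_{\mathcal R}\theta_k\,a_{j_1}\bar b_{j_2}c_{j_3}\bar d_{j_4},\qquad
 \theta_0=1,\quad\theta_1=1+2j_3\cdot j_4-j_2\cdot j_4 .
\]
On $\mathcal R$, the weight $\theta_k$ is unchanged by $(j_1,j_2,j_3,j_4)\mapsto(j_2,j_1,j_4,j_3)$. This gives the adjoint formula. The average of $\theta_1$ under $j_1\leftrightarrow j_3$ is $1+(j_1+j_3-j_2)\cdot j_4=\jp{j_4}^2$. This gives \eqref{FV}.

It remains to prove absolute convergence and the bound. Put $w_0=1$ and $w_1(j,j')=\jp{j'}+(\jp j\jp{j'})^{1/2}$. Since $|j_2\cdot j_4|=|j_1\cdot j_3|^{1/2}|j_2\cdot j_4|^{1/2}$, we have $|\theta_k|\lesssim w_k(j_1,j_3)w_k(j_2,j_4)$.

Sort the pairs $(j,j')$ into classes $\mathcal C$ according to the values of $j+j'$ and $j\cdot j'$. Then $\mathcal R$ consists of the quadruples for which $(j_1,j_3)$ and $(j_2,j_4)$ lie in the same class. Within a class, $j$ and $j'$ determine each other and lie on a fixed circle. A circle meets each vertical line at most twice, so by Young's inequality
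\[
 \sum_{\mathcal C}\frac{w_k(j,j')^2}{\jp j^{3/2}\jp{j'}^{2k}}
 \lesssim\sum_{\mathcal C}\big(\jp j^{-3/2}+\jp{j'}^{-3/2}\big)\lesssim\sum_{n\in\Z}\jp n^{-3/2}\lesssim1 .
\]
Cauchy--Schwarz within each class therefore gives
\[
 \sum_{\text{classes }\mathcal C}\Big(\sum_{\mathcal C}w_k(j,j')|a_j||c_{j'}|\Big)^2\lesssim|a|_{3/4}^2|c|_k^2 .
\]
The same holds for $b,d$, and Cauchy--Schwarz over the classes proves \eqref{Vk}. Finally, $G(a)$ is the sum over all classes of $|\sum_{\mathcal C}a_ja_{j'}|^2$.
\end{proof}

By the symmetries of $\mathcal R$, for a differentiable curve $a$ in $h^1$,
\begin{equation}\label{dG}
 G(a)'=4\re(F(a),a')_0=2\big(V_0(a,a)'a,a\big)_0 .
\end{equation}

A map that is linear in $a$ and conjugate-linear in $b$ extends linearly to finite sums of matrices $a\otimes\bar b$. By the singular value decomposition, a matrix $\gamma$ of rank at most two can be written as
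\begin{equation}\label{rank}
 \gamma=a\otimes\bar b+a'\otimes\bar b',\qquad |a|_s|b|_s+|a'|_s|b'|_s\le\sqrt2\,|\gamma|_s .
\end{equation}
So the bounds of Lemma \ref{alg} extend to such matrices. We apply this to the differences $\delta_y(f\otimes\bar g)$.

\begin{proof}[Proof of Proposition \ref{local}]
The Strichartz estimate \cite[Theorem 2.3]{T1}
\[
 \|u\|_{L^\infty_tL^2_x}+\|u\|_{L^4_{t,x}}\lesssim\|u(t_0)\|_2+\|(i\partial_t+\Delta)u\|_{L^{4/3}_{t,x}}
\]
holds for $h^1$-valued functions by Minkowski's inequality, since $4/3\le2\le4$. Lemma \ref{alg} gives
\[
 \|F(u)-F(\tilde u)\|_{L^{4/3}_{t,x}}\lesssim\big(\|u\|_{L^4_{t,x}}+\|\tilde u\|_{L^4_{t,x}}\big)^2\|u-\tilde u\|_{L^4_{t,x}} .
\]
Hence the Duhamel map is a contraction on the ball of radius $2\eta_0$ in $L^4_{t,x}$. Uniqueness and continuous dependence follow from the same two estimates, after dividing a compact interval into pieces on which the $L^4_{t,x}$ norm is small. If $u\in L^4_{t,x}([t_0,\infty))$, they also show that $e^{-it\Delta}u(t)$ is Cauchy as $t\to\infty$.
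\end{proof}

\section{Two useful estimates}\label{s:prep}

\subsection{The interaction Morawetz inequality}
In this subsection $z$ is a smooth function with values in a separable Hilbert space $\mathcal H$, all norms refer to $\mathcal H$, and $f=(i\partial_t+\Delta)z$ lies in $L^1_tH^n_x$ for every $n$. The densities $\rho=|z|^2$ and $p=\im(\nabla z,z)$ satisfy
\begin{equation}\label{cons}
 \partial_t\rho+2\nabla\cdot p=\fm,\qquad
 \partial_tp_n+2\sum_l\partial_l\re(\partial_nz,\partial_lz)-\tfrac12\partial_n\Delta\rho=\fp_n,
\end{equation}
with the \emph{sources}
\begin{equation}\label{src}
 \fm=2\im(f,z),\qquad \fp=\re\big[(f,\nabla z)-(\nabla f,z)\big].
\end{equation}

\begin{proposition}\label{mor}
Suppose that $\fp=\tilde\fp-\nabla H$, where $0\le H\in L^1_tW^{1,1}_x$. Put
\[
 Q=\|z\|_{L^\infty_tL^2_x}^2\|\tilde\fp\|_\#+\|z\|_{L^\infty_tL^2_x}\|\nabla z\|_{L^\infty_tL^2_x}\big(\|z\|_{L^\infty_tL^2_x}^2+\|\fm\|_\#\big).
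\]
\begin{enumerate}
\item[(a)] We have $\||\nabla|^{1/2}(z\otimes\bar z)\|_{L^2_{t,x}}^2\lesssim Q$.
\item[(b)] If $\Pi$ is an orthogonal projection on $\mathcal H$ and $\Pi z$ has frequencies in $|\xi|\le2K$, then $\|\nabla(z\otimes\overline{\Pi z})\|_{L^2_{t,x}}^2\lesssim KQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\omega\in S^1$ let $Z(\tau,r)=z(t,\tau\omega+r\omega^\perp)$. We regard $Z$ as a function of $\tau$ with values in $L^2_r\mathcal H$, and a prime denotes $\partial_\tau$. Put
\[
 \rho_\omega=\|Z\|^2,\qquad p_\omega=\im(Z',Z),\qquad q=\rho_\omega\|Z'\|^2-p_\omega^2 .
\]
Integrating \eqref{cons} in $r$ gives
\[
 \partial_t\rho_\omega+2p_\omega'=\int\fm\,dr,\qquad
 \partial_tp_\omega+\big(2\|Z'\|^2-\tfrac12\rho_\omega''\big)'=\int\omega\cdot\fp\,dr .
\]
Hence the time derivative of $\iint\sgn(\tau_1-\tau_2)p_\omega(\tau_1)\rho_\omega(\tau_2)\,d\tau_1d\tau_2$ equals $\int(4q+(\rho_\omega')^2)\,d\tau$ plus the two source terms. Integrate in $\omega$, using $\int_{S^1}\omega\sgn(\omega\cdot x)\,d\omega=4x/|x|$. For $\mathcal M=\iint\frac{x-x'}{|x-x'|}\cdot p(x)\rho(x')\,dx\,dx'$ we obtain
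\[
 \frac{d\mathcal M}{dt}\ge\iint q\,d\tau\,d\omega+\iint\frac{x-x'}{|x-x'|}\cdot\big(\fp(x)\rho(x')+p(x)\fm(x')\big)\,dx\,dx' .
\]
The term $-\nabla H$ contributes $\iint H(x)\rho(x')|x-x'|^{-1}\ge0$. Since $|\mathcal M|\le\|z\|_2^3\|\nabla z\|_2$, it follows that
\begin{equation}\label{q}
 \iiint q\,d\tau\,d\omega\,dt\lesssim Q .
\end{equation}

Let $Y=Z'-i(p_\omega/\rho_\omega)Z$, with $Y=Z'$ where $\rho_\omega=0$. Then $q=\|Z\|^2\|Y\|^2$, and
\[
 \Gamma(\tau,r,r'):=\partial_\tau\big(Z(\tau,r)\otimes\overline{Z(\tau,r')}\big)
 =Y(\tau,r)\otimes\overline{Z(\tau,r')}+Z(\tau,r)\otimes\overline{Y(\tau,r')} .
\]
Consequently
\[
 \Big|\int\Gamma(\tau,r,r)\,dr\Big|^2\le4q,\qquad\iint|\Gamma(\tau,r,r')|^2\,dr\,dr'\le4q .
\]
The integral $\int\Gamma(\tau,r,r)\,dr$ is the $\tau$-derivative of the Radon transform of $z\otimes\bar z$. By Plancherel's theorem in $\tau$ and polar coordinates, its squared $L^2_{\tau,\omega}$ norm is $C\|z\otimes\bar z\|_{\dot H^{1/2}}^2$. So \eqref{q} gives (a).

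For (b), let $\Gamma_\Pi$ be $\Gamma$ with $\Pi$ applied to the second factor. Its Fourier transform in $r'$ is supported in $[-2K,2K]$, so Bernstein's inequality in $r'$ gives $\int|\Gamma_\Pi(\tau,r,r)|^2dr\lesssim Kq$. Since $\Gamma_\Pi(\tau,r,r)=\omega\cdot\nabla(z\otimes\overline{\Pi z})$, integration in $\tau,\omega,t$ gives (b).
\end{proof}

\subsection{The commutator estimate}

\begin{lemma}\label{comm}
Let $k\in\{0,1\}$, let $f_1,\dots,f_4$ be smooth and $h^1$-valued, and put $W=V_k(f_1,f_2)$. Then
\begin{equation}\label{dW}
 \|((\partial_nW)f_3,f_4)_k\|_\#\lesssim B_{3/4}(f_1,f_2)\,B(f_3,f_4).
\end{equation}
If $m(\xi)=m_0(\xi/N)$ for a fixed $m_0\in C_c^\infty$, then
\begin{equation}\label{mW}
 \|([m(D),W]f_3,f_4)_k\|_\#\lesssim N^{-1}B_{3/4}(f_1,f_2)\,B(f_3,f_4).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $x'$, and let $\chi(x)$ be a component of $(x-x')/|x-x'|$. Then $|\delta_y\chi(x)|\lesssim\min(1,|y|/|x-x'|)$, so $\int|\delta_y\chi(x)|^2|y|^{-3}dy\lesssim|x-x'|^{-1}$. From $\delta_y(\chi g)=\chi^y\delta_yg+g\,\delta_y\chi$, \eqref{gag} and \eqref{hardy}, we get
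\begin{equation}\label{mult}
 \|\chi g\|_{\dot H^{1/2}}\lesssim\|g\|_{\dot H^{1/2}} .
\end{equation}
Next, using polar coordinates and $\int_0^\infty(\sin2r-2\sin r)r^{-2}dr=-2\log2$,
\[
 \int\frac{y_n}{|y|^4}(e^{iy\cdot\xi}-1)^2dy=-(2\pi\log2)\,i\xi_n .
\]
Thus $\partial_n=c\int y_n|y|^{-4}\delta_y^2\,dy$ for a constant $c$.

Let $\mathcal T$ be the bilinear form with $\mathcal T(a\otimes\bar b,a'\otimes\bar b')=(V_k(a,b)a',b')_k$. Put $\gamma=f_1\otimes\bar f_2$ and $\gamma'=\chi f_3\otimes\bar f_4$. Then
\[
 \int\chi\,((\partial_nW)f_3,f_4)_k\,dx=c\int\frac{y_n}{|y|^4}\int\mathcal T(\delta_y\gamma,\delta_{-y}\gamma')\,dx\,dy .
\]
Both differences have rank at most two, so $|\mathcal T(\delta_y\gamma,\delta_{-y}\gamma')|\lesssim|\delta_y\gamma|_{3/4}|\delta_{-y}\gamma'|_1$ by \eqref{Vk} and \eqref{rank}. By Cauchy--Schwarz, \eqref{gag} and \eqref{mult}, the integral is at most
\[
 C\|f_1\otimes\bar f_2\|_{\dot H^{1/2}(h^{3/4}\otimes h^{3/4})}\|f_3\otimes\bar f_4\|_{\dot H^{1/2}(h^1\otimes h^1)},
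\]
uniformly in $x'$. Integration in $t$ proves \eqref{dW}.

The kernel $\kappa$ of $m(D)$ satisfies $\int|y||\kappa(y)|\,dy\lesssim N^{-1}$, and
\[
 [m(D),W]f_3(x)=-\int_0^1\!\!\int\kappa(y)\,(y\cdot\nabla W)(x-\lambda y)\,f_3(x-y)\,dy\,d\lambda .
\]
Applying \eqref{dW} to these translates gives \eqref{mW}.
\end{proof}

\section{Long time estimate and frequency localized Morawetz estimate}\label{s:long}

In this section $u$ is a solution on $I=[0,T]$. No constant depends on $T$.

\subsection{Bilinear estimates and truncation errors}
By Bernstein's inequality, every frequency truncation of $u$ has the regularity required in Proposition \ref{mor}. Let $\fm_N,\fp_N$ be the sources \eqref{src} for $z=u_N$ and $\mathcal H=h^1$. Define $\alpha_N=\alpha_N(T)\ge0$ by
\[
 \alpha_N^2=\|u_N(0)\|_2^2+\|\fm_N\|_\#+N^{-1}\|\fp_N\|_\# .
\]
By \eqref{cons} and \eqref{sharp}, $\|u_N\|_{L^\infty_tL^2_x}\le\alpha_N$. By \eqref{sharp} and H\"older's inequality, uniformly in $N$,
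\begin{equation}\label{cont}
 0\le\alpha_N(T_2)^2-\alpha_N(T_1)^2\lesssim\|u\|_{L^4_{t,x}([T_1,T_2])}^4\qquad(T_1\le T_2).
\end{equation}
In particular $\sup_N\alpha_N<\infty$.

\begin{lemma}\label{bil}
For all $N$ and $M$,
\[
 B(u_N,u_M)\lesssim(NM)^{1/4}\alpha_N\alpha_M,\qquad \|u_N\|_{L^6_{t,x}}\lesssim N^{1/3}\alpha_N .
\]
\end{lemma}

\begin{proof}
We may assume that $M\le N$ and $\alpha_N\alpha_M\ne0$. Apply Proposition \ref{mor} to $z=(u_N/\alpha_N,\,u_M^y/\alpha_M)$, with $\mathcal H=h^1\oplus h^1$ and $H=0$. Then $Q\lesssim N$. If $M>N/8$, part (a) gives the first bound. If $M\le N/8$, then $u_N\otimes\overline{u_M^y}$ has frequencies in $|\xi|\ge N/4$, and part (b) gives
\[
 B_1(u_N,u_M^y)^2\lesssim N^{-1}\|\nabla(u_N\otimes\overline{u_M^y})\|_{L^2_{t,x}}^2\lesssim M\alpha_N^2\alpha_M^2 .
\]
For the second bound, \eqref{hardy} and Bernstein's inequality give
\[
 \|u_N\|_{L^6_{t,x}}^6\le\|u_N\otimes\bar u_N\|_{L^2_tL^4_x}^2\|u_N\|_{L^\infty_tL^4_x}^2\lesssim N\alpha_N^4\cdot N\alpha_N^2 .\qedhere
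\]
\end{proof}

For smooth $\zeta$, let $\beta(\zeta)$ be the least constant such that $B(u_M,\zeta)\le\beta(\zeta)M^{1/4}\alpha_M$ for all $M$. It is subadditive, and by Lemma \ref{bil} and \eqref{Bprop},
\begin{equation}\label{beta}
 \beta(\partial^\nu u_N)\lesssim N^{|\nu|+1/4}\alpha_N\qquad(|\nu|\le2).
\end{equation}
Put
\[
 S_N=\sum_{M\le N}M^{1/4}\alpha_M,\qquad\sigma_N=\sup_{M\ge N}M^{-1/4}S_M,\qquad
 \cE_N=\sigma_N^2\sum_{M\ge N/8}M^{-1/4}\alpha_M .
\]
Note that $\cE_N$ is nonincreasing in $N$.

\begin{lemma}\label{err}
Let $m(\xi)=m_0(\xi/N)$, where $m_0$ is a fixed smooth function supported in $|\xi|\le2$. Let $\zeta$ be smooth with frequencies in $|\xi|\le2N$. For $k\in\{0,1\}$ and $K\ge64N$, put
\[
 v=u_{\le K},\qquad W=V_k(v,v),\qquad g_m=m(D)F(u)-Wm(D)u .
\]
Then
\begin{align}
 \big\|\,|m(D)(F(u)-F(v))|\,|\zeta|\,\big\|_{L^1_{t,x}}&\lesssim\beta(\zeta)\cE_K,\label{far}\\
 \|(g_m,\zeta)_k\|_\#&\lesssim\beta(\zeta)\big(N^{-1}B_{3/4}(v,v)S_K+\cE_K\big).\label{e1}
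\end{align}
If moreover $N\ge16$, $K=64N$, and $m_0$ is constant on $|\xi|\le1/2$, then
\begin{equation}\label{e2}
 \|(g_m,\zeta)_k\|_\#\lesssim\beta(\zeta)\cE_N .
\end{equation}
\end{lemma}

\begin{proof}
Since $F(u_{\le K'})\to F(u)$ in $L^{4/3}_{t,x}$ as $K'\to\infty$, we may expand $F(u)-F(v)$ into terms $F(u_{M_1},u_{M_2},u_M)$ with $\max(M_1,M_2,M)>K$. By symmetry we take $M_1\le M$. If $M_2>M$, the term is annihilated by $m(D)$ unless $M_2/2\le4M+2N$. So in every surviving term
\[
 M_1,M_2\le16M,\qquad M\ge K/8\ge8N .
\]
Then $u_M$ has frequencies in $|\xi|\ge M/2$ and $m$ vanishes for $|\xi|\ge M/4$. Therefore
\[
 m(D)F(u_{M_1},u_{M_2},u_M)=m(D)(Uu_M),\qquad U=(1-P_{\le M/8})V_0(u_{M_1},u_{M_2}).
\]
The operator $1-P_{\le M/8}$ is an average of differences $-\delta_y$ against a Schwartz kernel at scale $1/M$. By the bound $|V_0(a,b)c|\lesssim|a||b||c|$, \eqref{rank} and \eqref{gag}, the operator norm of $U$ on $h^1$ satisfies
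\[
 \|U\|_{L^2_{t,x}}\lesssim M^{-1/2}B(u_{M_1},u_{M_2})\lesssim M^{-1/2}(M_1M_2)^{1/4}\alpha_{M_1}\alpha_{M_2} .
\]
Also $u_M\otimes\overline{\zeta^y}$ has frequencies in $|\xi|\ge M/4$, so
\[
 \big\||u_M||\zeta^y|\big\|_{L^2_{t,x}}\lesssim M^{-1/2}B(u_M,\zeta)\le\beta(\zeta)M^{-1/4}\alpha_M .
\]
The kernel of $m(D)$ is bounded in $L^1$. By Cauchy--Schwarz, the left side of \eqref{far} is thus at most
\[
 C\beta(\zeta)\sum_{M\ge K/8}M^{-1/2}S_{16M}^2\,M^{-1/4}\alpha_M\lesssim\beta(\zeta)\cE_K .
\]

Since $m(D)u=m(D)v$ and $F(v)=Wv$,
\[
 g_m=[m(D),W]v+m(D)(F(u)-F(v)).
\]
So \eqref{e1} follows from \eqref{mW}, \eqref{sharp} and \eqref{far}.

For \eqref{e2}, write $v=v_\lo+v_\hi$ with $v_\lo=u_{\le N/16}$. Both $v_\lo$ and $F(v_\lo)$ have frequencies in the ball $|\xi|\le N/2$, where $m$ is constant. Hence $[m(D),V_k(v_\lo,v_\lo)]v_\lo=0$. Each of the other terms in the trilinear expansion of $[m(D),V_k(v,v)]v$ contains $v_\hi$. By \eqref{mW} and Lemma \ref{bil}, each contributes at most
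\[
 C\beta(\zeta)N^{-1}S_{64N}^2\sum_{N/8\le M\le64N}M^{1/4}\alpha_M\lesssim\beta(\zeta)\cE_N .\qedhere
\]
\end{proof}

\begin{corollary}
With absolute constants $C$,
\begin{align}
 \alpha_N&\le\|u_N(0)\|_2+C\sigma_N^2\sum_{M\ge N/8}(N/M)^{1/4}\alpha_M&&(N\ge16),\label{r1}\\
 \alpha_N&\le\|u_N(0)\|_2+CB_{3/4}(u_{\le K},u_{\le K})S_K+CK^{1/4}\cE_K&&(K\ge64N).\label{r2}
\end{align}
\end{corollary}

\begin{proof}
Use Lemma \ref{err} with $k=1$. Let $m$ be the symbol of $P_N$, and let $m_n=i\xi_nm/N$. For $f=P_NF(u)$ we have $f=Wu_N+g_m$ and $\partial_nf=W\partial_nu_N+Ng_{m_n}$. Since $W$ is self-adjoint on $h^1$, it drops out of \eqref{src}:
\[
 \fm_N=2\im(g_m,u_N),\qquad
 N^{-1}\fp_{N,n}=\re\big[(g_m,N^{-1}\partial_nu_N)-(g_{m_n},u_N)\big].
\]
By \eqref{beta}, both $u_N$ and $N^{-1}\partial_nu_N$ have $\beta\lesssim N^{1/4}\alpha_N$. For $N\ge16$, both $m$ and $m_n$ vanish on $|\xi|\le N/2$. So \eqref{e2} gives
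\[
 \alpha_N^2\le\|u_N(0)\|_2^2+C\alpha_NN^{1/4}\cE_N .
\]
Dividing by $\alpha_N\ge\|u_N(0)\|_2$ yields \eqref{r1}. In the same way, \eqref{e1} yields \eqref{r2}.
\end{proof}

\subsection{The long time estimate}
Let $A\ge1$ and $\Lambda\ge64$. We assume that the data satisfy
\begin{equation}\label{data}
 \|u(0)\|_2\le A-1,\qquad\|\min(|D|,1)u(0)\|_2\le\Lambda^{-3},
\end{equation}
and we make the bootstrap hypothesis
\begin{equation}\label{boot}
 \alpha_1\le A,\qquad\alpha_N\le\epsilon\quad(N\ge2).
\end{equation}

\begin{proposition}\label{decay}
There is an absolute constant $\epsilon\in(0,1]$ such that \eqref{data} and \eqref{boot} imply
\[
 \sum_N\min(N,\Lambda)^6\alpha_N^2\lesssim_A1 .
\]
\end{proposition}

\begin{proof}
By \eqref{boot}, $\sigma_N\lesssim AN^{-1/4}+\epsilon$. Choose $\epsilon$, and then $N_0=N_0(A)\ge16$, so that the coefficient $C\sigma_N^2$ in \eqref{r1} is at most $2^{-14}$ for $N\ge N_0$. Then, for all $N$,
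\[
 \alpha_N\le b_N+(\mathcal K\alpha)_N,\qquad b_N=\|u_N(0)\|_2+A\mathbf 1_{N<N_0},\qquad
 (\mathcal K\alpha)_N=2^{-14}\sum_{M\ge N/8}(N/M)^{1/4}\alpha_M .
\]
The positive operator $\mathcal K$ has norm at most $11\cdot2^{-14}$ on $l^\infty$ and on $l^2$. As $\alpha$ is bounded, iteration gives $\alpha\le\sum_{n\ge0}\mathcal K^nb$.

The weight $w_N=\min(N,\Lambda)^3$ satisfies $w_N\le8^3w_M$ for $M\ge N/8$. So $\mathcal K$ has norm at most $1/2$ for the norm $\|w\,\cdot\,\|_{l^2}$. Hence $\|w\alpha\|_{l^2}\le2\|wb\|_{l^2}$, and this is $O_A(1)$ by \eqref{data}.
\end{proof}

We fix this $\epsilon$. From now on constants may depend on $A$, but not on $\Lambda$. Proposition \ref{decay} gives
\begin{equation}\label{sums}
 \sum_{N\le64\Lambda}N^{9/4}\alpha_N\lesssim1,\qquad
 \sum_{\Lambda/8\le N\le64\Lambda}N\alpha_N\lesssim\Lambda^{-2},\qquad\cE_\Lambda\lesssim\Lambda^{-3}.
\end{equation}

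\subsection{The frequency localized interaction Morawetz estimate}
This is the only place where the sign $G\ge0$ is used.

\begin{proposition}\label{small}
If \eqref{data} and \eqref{boot} hold, then $B_{3/4}(u_{\le\Lambda},u_{\le\Lambda})\lesssim\Lambda^{-1/8}$.
\end{proposition}

\begin{proof}
Put $z=u_{\le\Lambda}$, $v=u_{\le64\Lambda}$, $W=V_0(v,v)$ and $g=P_{\le\Lambda}F(u)-Wz$. Then
\[
 (i\partial_t+\Delta)z=Wz+g=F(z)+R,\qquad R=\widetilde Wz+g,
\]
where $\widetilde W=W-V_0(z,z)=V_0(v-z,v)+V_0(z,v-z)$ is self-adjoint on $l^2$. Let $\zeta$ be any of $z$, $\partial_nz$, $\Delta z$. By \eqref{sums}, \eqref{beta}, Lemma \ref{bil} and Bernstein's inequality,
\[
 \beta(\zeta)+B(z,z)+\|z\|_{L^\infty_tL^2_x}+\|z\|_{L^\infty_{t,x}}+\|z\|_{L^6_{t,x}}\lesssim1 .
\]
So \eqref{e2}, \eqref{dW} and \eqref{sums} give
\begin{equation}\label{errs}
 \|(g,\zeta)_0\|_\#\lesssim\Lambda^{-3},\qquad\|((\partial_n\widetilde W)z,\zeta)_0\|_\#\lesssim\Lambda^{-2}.
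\end{equation}

\emph{Step 1: the energy.} Let $E=\int\big(|\nabla z|_0^2+\frac12G(z)\big)\,dx$. By \eqref{data} and \eqref{hardy}, $E(0)\lesssim\|\nabla z(0)\|_2^2\lesssim\Lambda^{-4}$. By \eqref{dG} and an integration by parts,
\[
 \frac{dE}{dt}=2\im\int(R,-\Delta z+F(z))_0\,dx
 =2\im\int\Big[\sum_n((\partial_n\widetilde W)z,\partial_nz)_0-(g,\Delta z)_0+(R,F(z))_0\Big]dx .
\]
The first two terms contribute $O(\Lambda^{-2})$ to the variation of $E$, by \eqref{errs} and \eqref{sharp}. For the third, let $v_\lo=u_{\le\Lambda/16}$. Since $P_{\le\Lambda}F(v_\lo)=F(v_\lo)$,
\[
 R=P_{\le\Lambda}(F(u)-F(v))+R',\qquad R'=P_{\le\Lambda}(F(v)-F(v_\lo))-(F(z)-F(v_\lo)).
\]
As $|F(z)|\lesssim|z|$, the first summand of $R$ contributes $O(\Lambda^{-3})$ by \eqref{far}. The $L^6$ bound of Lemma \ref{bil} and \eqref{sums} give $\|R'\|_{L^2_{t,x}}\lesssim\Lambda^{-2}$ and $\|F(z)\|_{L^2_{t,x}}\lesssim1$. Thus $E\lesssim\Lambda^{-2}$ on $I$. Since $G\ge0$,
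\begin{equation}\label{grad}
 \|\nabla z\|_{L^\infty_tL^2_xl^2}\lesssim\Lambda^{-1}.
\end{equation}

\emph{Step 2: the Morawetz inequality in $l^2$.} By \eqref{dG}, the sources of $z$ for $\mathcal H=l^2$ are
\[
 \fm=2\im(g,z)_0,\qquad
 \fp=-\tfrac12\nabla G(z)-((\nabla\widetilde W)z,z)_0+2\re(g,\nabla z)_0-\nabla\re(g,z)_0 .
\]
The function $(g,z)_0$ has frequencies $O(\Lambda)$, so \eqref{sharp} gives $\|\nabla(g,z)_0\|_\#\lesssim\Lambda\|(g,z)_0\|_\#$. Taking $H=\frac12G(z)$, we get $\|\fm\|_\#+\|\tilde\fp\|_\#\lesssim\Lambda^{-2}$ from \eqref{errs}. Proposition \ref{mor}(a) and \eqref{grad} now give $B_0(z,z)^2\lesssim\Lambda^{-1}$. Since $B_1(z,z)\lesssim1$, the claim follows from \eqref{Bprop}.
\end{proof}

\section{Proof of the main theorem}\label{s:end}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $A=\|u(0)\|_2+1$. Suppose that \eqref{data} holds, and that \eqref{boot} holds for some $T<T_*$. For $N\le\Lambda/64$, apply \eqref{r2} with $K=\Lambda$, together with Proposition \ref{small} and \eqref{sums}. For $N>\Lambda/64$, apply Proposition \ref{decay}. In both cases
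\[
 \alpha_N\le\|u_N(0)\|_2+C_A\Lambda^{-1/8}.
\]
Fix $\Lambda=\Lambda(A)\ge64$ so large that $\Lambda^{-3}+C_A\Lambda^{-1/8}\le\epsilon/2$. Then \eqref{boot} improves to
\[
 \alpha_1\le A-\tfrac12,\qquad\alpha_N\le\epsilon/2\quad(N\ge2).
\]

The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves \eqref{eq}, the $L^2_xh^1$ norm and the statement of the theorem. It changes the second quantity in \eqref{data} to $\|\min(\lambda|D|,1)u(0)\|_2$, which tends to $0$ as $\lambda\to0$. So we may assume \eqref{data}. Then \eqref{boot} holds for $T=0$. By \eqref{cont} and the improvement above, it holds for all $T<T_*$.

Each $\alpha_N(T)$ is nondecreasing in $T$. Letting $T\uparrow T_*$ in Proposition \ref{decay} gives
\[
 \sum_N\sup_{0\le t<T_*}\|u_N(t)\|_2^2<\infty,
\]
and the theorem follows by almost orthogonality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[0,T_*)$ be the maximal forward lifespan of a solution $u$. For $t_0<T_*$, the Bernstein and Strichartz estimates give
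\[
 \|e^{i(t-t_0)\Delta}u(t_0)\|_{L^4_{t,x}([t_0,t_0+\delta])}\lesssim(\delta N^2)^{1/4}\|u(t_0)\|_2+\|(1-P_{\le N})u(t_0)\|_2 .
\]
By Theorem \ref{tight} we can choose $N$, and then $\delta>0$, independently of $t_0$, so that the left side is at most $\eta_0$. By Proposition \ref{local}, $u$ extends to $[0,t_0+\delta]$ for every $t_0<T_*$. Hence $T_*=\infty$. Since $F(\bar a)=\overline{F(a)}$, the function $\bar u(-t)$ is also a solution, so $u$ is global backward in time as well. With Proposition \ref{local}, this proves global well-posedness.

For scattering, define for $t>0$
\[
 \tilde u(t,x)=t^{-1}e^{i|x|^2/4t}\,\overline{u(1/t,x/t)} .
\]
Then $\tilde u\in C((0,\infty);L^2_xh^1)$, and $\|\tilde u\|_{L^4_{t,x}([t_1,t_2])}=\|u\|_{L^4_{t,x}([1/t_2,1/t_1])}$. Since $F(\lambda a)=|\lambda|^2\lambda F(a)$ for $\lambda\in\mathbb C$, a direct computation gives
\[
 (i\partial_t+\Delta)\tilde u=t^{-3}e^{i|x|^2/4t}\,\overline{F(u)(1/t,x/t)}=F(\tilde u).
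\]
So $\tilde u$ is a solution on $(0,\infty)$. By global well-posedness it extends to a solution on $\R$. Therefore
\[
 \|u\|_{L^4_{t,x}([1,\infty))}=\|\tilde u\|_{L^4_{t,x}([0,1])}<\infty .
\]
The same argument applies to $\bar u(-t)$. Thus $u\in L^4_{t,x}h^1(\R\times\R^2\times\Z^2)$, and $u$ scatters in both directions by Proposition \ref{local}.
\end{proof}

\end{document}
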